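\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Noisy Disclosure and Residual Variance:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise in the reading of a report changes which firms pay to issue one. Bertomeu, Cheynel, and Hu (2026) show that all firms disclose below a critical cost, and that above it there are exactly two equilibria, whose thresholds move apart from a point below the prior mean. This note gives a short, self-contained proof of their full characterization. The gain from disclosure is a sum of two positive convex terms, and its minimum lies below the prior mean because a report reduces variance on average. The proof needs no properties of the Mills ratio, no tail asymptotics, and no Gaussian integration by parts. The same decomposition determines the critical cost up to a constant factor.
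\end{abstract}

\section{Introduction}

A manager who releases a forecast or buys a rating cannot be sure what investors will make of it. \citet{bch26}, hereafter BCH, add this uncertainty to the costly disclosure model of \citet{ver83}. Their main result (Proposition~1) describes the equilibria at every cost. Small costs lead to full disclosure. At a critical cost, a single finite threshold appears, and it lies below the prior mean. At higher costs there are two thresholds, one falling and the other rising without bound.

This note proves that result in full by a shorter route. It keeps the outline of BCH, which is to show that the marginal firm's gain from disclosure is strictly convex in the threshold, diverges in both tails, and slopes upward at the prior mean. BCH obtain these properties from the inverse Mills ratio. They take its convexity and the bounds on its slope as known, and they treat the lower tail by an asymptotic argument. Their longest step is the slope at the prior mean. They differentiate this slope with respect to the weight investors put on the report, and then combine Stein's lemma, an identity for the third derivative of the ratio, and Jensen's inequality.\footnote{A cross-derivative in the proof of their Proposition~2 would give the same sign. It also rests on Stein's lemma and on differential identities for the ratio.}

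Two observations remove these computations. First, both prices can be measured from the threshold. The marginal firm is overpriced if it discloses and underpriced if it stays silent, and each error is the mean of a normal variable conditioned to be positive. Convexity, positivity, and both tails can then be read from one formula. Second, the slope of the gain compares two residual variances. When the threshold is at the prior mean, the silent and disclosing pools are mirror images, but only the second is narrowed by a report. The law of total variance then signs the slope in one line. The proof needs one substantive fact about truncated normals, that their variance is monotone, and this is proved here as well.

Several ingredients have antecedents. BCH themselves express the slope as a difference of variances when they study risk-averse investors (their Section~5.5), although they do not use that expression for their main result. Lemma~\ref{mean} below is a probabilistic form of the inequalities of \citet{sam53}; see also \citet[Section~E.4.4]{kawsak26}. \citet{bur96} and \citet{che11} study the monotonicity of truncated variances for general distributions, and one of Chen's arguments uses the difference of two independent copies. The proof given here uses the sum and the difference together, a device from statistical mechanics that \citet{leb74} attributes to Percus.

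The closest economic idea is in \citet{kls21}, who show that the marginal type in a testing game expects the test to lower the market's posterior mean. The key step below makes the analogous comparison for the posterior variance. What this note adds is the use of that comparison, together with the decomposition of the gain, to derive the equilibrium set.

\section{The Model}

The setting is that of BCH. A firm knows its value $\tilde v\sim N(0,\sigma^2)$. It can stay silent, or pay $c\geq0$ to release a report $\tilde x=\tilde v+\tilde\varepsilon$, where $\tilde\varepsilon\sim N(0,s^2)$ is independent of $\tilde v$ and $\sigma,s>0$. It decides before the noise is drawn, and its payoff is its price less any cost paid. If investors expect exactly the types $v\geq\tau$ to disclose, the prices after a report and after silence are
\[
P(x)=\E(\tilde v\mid \tilde v\geq\tau,\ \tilde x=x),
\qquad
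P(\emptyset)=\E(\tilde v\mid\tilde v<\tau).
\]
At these prices, the gain from disclosure for the marginal type $v=\tau$, before the cost, is
\[
B(\tau)\equiv\E P(\tau+\tilde\varepsilon)-P(\emptyset).
\]
In terms of $B$, Definition~1 of BCH reads as follows.\footnote{Thresholds involve no loss of generality. For any disclosure set of positive probability, the posterior density is proportional to $e^{xv/s^2}$ times a function of $v$. By rule~\eqref{tilt} in the Appendix, $P'(x)$ is then the posterior variance divided by $s^2$, so $\E P(v+\tilde\varepsilon)$ is strictly increasing in $v$. For the same reason, indifference at $\tau$ makes the threshold strategy optimal for every type.}

\begin{definition}\label{eq}
A finite threshold $\tau$, with its prices, is an equilibrium if $B(\tau)=c$. Full disclosure ($\tau=-\infty$, with silence priced at $-\infty$) is an equilibrium if $B>c$ on all of $\mathbb R$. No disclosure ($\tau=\infty$) is an equilibrium if $B<c$ on all of $\mathbb R$.
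\end{definition}

\section{The Disclosure Decision}

\subsection{Prices in the Two Pools}

Whichever action the firm takes, investors regard its distance from the threshold as a normal variable conditioned to be positive. One function therefore describes both prices. Let $\tilde u_t$ be a $N(t,1)$ variable conditioned to be positive, and let $m(t)\equiv\E\tilde u_t$.

\begin{lemma}\label{mean}
For every $t$, $m(t)>\max\{t,0\}$, $m'(t)=\Var(\tilde u_t)\in(0,1)$, and $m''(t)>0$.
\end{lemma}

In words, moving the distribution away from the truncation point raises both its mean and its variance. Next, define $b>0$ by $1/b^2=1/\sigma^2+1/s^2$, so that $b^2$ is the posterior variance when all firms disclose.

\begin{lemma}\label{gain}
The gain of the marginal firm is
\begin{equation}\label{B}
B(\tau)=\sigma\,m\Big(\frac{\tau}{\sigma}\Big)
+b\,\E m\Big(\frac{b\tilde\varepsilon}{s^2}-\frac{b\tau}{\sigma^2}\Big).
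\end{equation}
It is strictly convex, and $B(\tau)>\max\{\tau,\,-b^2\tau/\sigma^2\}\geq0$.
\end{lemma}

The first term in \eqref{B} is the discount the marginal firm suffers as the best of the silent firms. The second is the premium it expects as the worst of the disclosing firms. A high threshold makes the discount large, and a low threshold makes the premium large.

\subsection{Equilibrium Thresholds}

The gain is thus U-shaped, and it remains to locate its minimum.

\begin{lemma}\label{slope}
$B'(0)>0$.
\end{lemma}

As the threshold rises, the discount grows in proportion to the variance left by silence. The premium shrinks in the same proportion to the variance that the marginal firm expects its report to leave. At $\tau=0$, the two pools have equal variance before any report is read. A report lowers the variance of the disclosing pool on average. Low reports lower it most, since they press beliefs against the threshold, and the marginal firm sends the lowest reports. The discount therefore grows faster than the premium shrinks.

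\begin{proposition}[BCH, Proposition 1]\label{main}
There exist $c_0>0$ and $\tau_0<0$ with the following properties:
\begin{itemize}
\item[(i)] for $c<c_0$, full disclosure is the only equilibrium;
\item[(ii)] for $c=c_0$, the finite threshold $\tau_0$ is the only equilibrium;
\item[(iii)] for $c>c_0$, there are exactly two equilibria, with finite thresholds $\underline\tau(c)<\tau_0<\overline\tau(c)$. Both are continuous in $c$ and tend to $\tau_0$ as $c\downarrow c_0$. As $c$ grows to infinity, $\underline\tau(c)$ decreases strictly to $-\infty$ and $\overline\tau(c)$ increases strictly to $\infty$.
\end{itemize}
\end{proposition}

\subsection{Comparative Statics}

The next result is not needed for Proposition~\ref{main}. It shows that decomposition \eqref{B} also shortens the proof of Corollary~1 of BCH, and it adds a two-sided bound.

\begin{corollary}\label{cs}
The critical cost $c_0$ is strictly increasing in $\sigma$ and in $s$, and
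\[
2\sqrt{2/\pi}\;b<c_0<4b .
\]
In particular, since $b<\min\{\sigma,s\}$, it vanishes as either $\sigma$ or $s$ tends to zero.
\end{corollary}

The range of costs that sustain full disclosure is therefore of the same order as the standard deviation that full disclosure leaves unresolved.

\section{Conclusion}

The equilibrium structure found by BCH rests on two facts. The marginal firm's discount and premium are convex in the threshold and grow in opposite tails, which gives the number of equilibria and their response to the cost. A report reduces variance while silence conveys nothing further, which places the critical threshold below the prior mean.

\section*{Appendix}

One differentiation rule is used repeatedly. If $\tilde w$ has density proportional to $e^{tw}k(w)$, and neither $k$ nor $f$ depends on $t$, the quotient rule gives
\begin{equation}\label{tilt}
\frac{d}{dt}\E f(\tilde w)
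=\frac{d}{dt}\,\frac{\int f(w)e^{tw}k(w)\,dw}{\int e^{tw}k(w)\,dw}
=\Cov\big(f(\tilde w),\tilde w\big).
\end{equation}
In each use, $k$ has Gaussian tails and $f$ grows at most linearly, which justifies differentiating under the integrals.

\paragraph{Proof of Lemma \ref{mean}.}
Discarding the negative values of a $N(t,1)$ variable raises its mean and makes it positive, so $m(t)>\max\{t,0\}$. The density of $\tilde u_t$ is proportional to $e^{tu}e^{-u^2/2}$ on $u>0$, so \eqref{tilt} gives $m'(t)=\Var(\tilde u_t)$.

Let $\tilde S$ and $\tilde D$ be the sum and the difference of two independent copies of $\tilde u_t$. Their joint density is proportional to
\[
e^{tS}\,e^{-S^2/4}\,e^{-D^2/4}\qquad\text{on }|D|<S .
\]
Given $\tilde S=S$, the difference is thus a $N(0,2)$ variable conditioned to lie in $(-S,S)$, whatever the value of $t$. Its second moment $g(S)$ increases strictly toward $2$, because widening the interval adds only larger squares. Hence
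\[
m'(t)=\tfrac12\E\tilde D^2=\tfrac12\E g(\tilde S)\in(0,1),
\qquad
m''(t)=\tfrac12\Cov\big(g(\tilde S),\tilde S\big)>0,
\]
where the second equation is \eqref{tilt} applied to $\tilde S$, and the covariance is positive because $g$ is strictly increasing.\qed

\paragraph{Proof of Lemma \ref{gain}.}
Before truncation, $\tau-\tilde v$ is $N(\tau,\sigma^2)$ and, given $\tilde x=x$, $\tilde v-\tau$ is $N(b^2x/s^2-\tau,\,b^2)$. Conditioning each to be positive gives
\[
\tau-P(\emptyset)=\sigma\,m\Big(\frac\tau\sigma\Big),
\qquad
P(x)-\tau=b\,m\Big(\frac{bx}{s^2}-\frac\tau b\Big).
\]
Set $x=\tau+\tilde\varepsilon$, use $1/b^2-1/s^2=1/\sigma^2$, take expectations, and add to obtain \eqref{B}. Both terms of \eqref{B} are strictly convex because $m$ is. Since $m(t)>\max\{t,0\}$, both are positive, the first exceeds $\tau$, and the second exceeds $-b^2\tau/\sigma^2$.\qed

\paragraph{Proof of Lemma \ref{slope}.}
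By Lemma~\ref{mean}, the posterior variance after a report $x$ at the threshold $\tau=0$ is
\[
R(x)\equiv\Var(\tilde v\mid\tilde v\geq0,\ \tilde x=x)=b^2m'(bx/s^2),
\]
and it is strictly increasing in $x$. As $m'$ is bounded, \eqref{B} can be differentiated under the expectation, which gives $\sigma^2B'(0)=\sigma^2m'(0)-\E R(\tilde\varepsilon)$. This is positive because
\[
\sigma^2m'(0)=\Var(\tilde v\mid\tilde v\geq0)
\;\geq\;\E\big[R(\tilde v+\tilde\varepsilon)\mid\tilde v\geq0\big]
\;>\;\E R(\tilde\varepsilon).
\]
The first inequality is the law of total variance within the disclosing pool. The second holds because $R$ is strictly increasing and $\tilde\varepsilon$ is independent of $\tilde v$.\qed

\paragraph{Proof of Proposition \ref{main}.}
By Lemma~\ref{gain}, $B$ is positive, strictly convex, and tends to infinity in both tails. It therefore has a unique minimizer $\tau_0$, with $c_0\equiv B(\tau_0)>0$, and Lemma~\ref{slope} gives $\tau_0<0$. Moreover, $B$ maps each of $(-\infty,\tau_0]$ and $[\tau_0,\infty)$ continuously and strictly monotonically onto $[c_0,\infty)$. The two inverse maps, $\underline\tau$ and $\overline\tau$, have the continuity, monotonicity, and limits stated in (iii).

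Now apply Definition~\ref{eq}. The equation $B(\tau)=c$ has no solution for $c<c_0$, the single solution $\tau_0$ for $c=c_0$, and the two solutions $\underline\tau(c)$ and $\overline\tau(c)$ for $c>c_0$. Full disclosure is an equilibrium exactly when $c<c_0$. No disclosure never is, since $B$ is unbounded above.\qed

\paragraph{Proof of Corollary \ref{cs}.}
For $r>0$ and real $\ell$, the number $r\,m(r\ell)$ is the mean of a variable $\tilde u$ with density proportional to $e^{\ell u-u^2/(2r^2)}$ on $u>0$. It is strictly increasing in $r$, since the quotient rule gives the derivative $\Cov(\tilde u,\tilde u^2)/r^3>0$. Substituting $\tau=\sigma^2\ell$ in \eqref{B},
\begin{equation}\label{c0}
c_0=\min_{\ell}\Big\{\sigma\,m(\sigma\ell)+\E\big[b\,m\big(b(\tilde\varepsilon/s^2-\ell)\big)\big]\Big\}.
\end{equation}

\textit{Monotonicity in $\sigma$.} Because $b$ increases with $\sigma$, both terms in \eqref{c0} are strictly increasing in $\sigma$ at each $\ell$. The minimum is attained, so it is strictly increasing too.

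\textit{Bounds.} By $\sigma>b$ and the convexity of $m$, the expression in braces exceeds $b\,m(b\ell)+b\,m(-b\ell)\geq2b\,m(0)$, and $m(0)=\sqrt{2/\pi}$. For the upper bound, take $\ell=-1/b$. The first term is below the limit of $r\,m(r\ell)$ as $r\to\infty$, which is the mean $b$ of an exponential distribution. Since $m(t)\leq m(0)+|t|$ and $\E|\tilde\varepsilon|\leq s$, the second term is at most $b\,(m(0)+1+b/s)<3b$.

\textit{Monotonicity in $s$.} This is the effect identified for finitely many states by \citet[Theorem~1]{kls21}, and it can be checked directly. Fix $\tau$, and add independent normal noise to $\tilde x$ to obtain a report $\tilde y$ with noise level $\hat s>s$. Given $\tilde v=v$ and $\tilde y=y$, the report $\tilde x$ is normal with constant variance and mean $v+(s/\hat s)^2(y-v)$. As $P$ is strictly increasing, $h(v,y)\equiv\E[P(\tilde x)\mid v,y]$ is strictly increasing in $v$. By iterated expectations, the price after the noisier report satisfies
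\[
\E(\tilde v\mid\tilde v\geq\tau,\,y)
=\E\big[P(\tilde x)\mid\tilde v\geq\tau,\,y\big]
=\E\big[h(\tilde v,y)\mid\tilde v\geq\tau,\,y\big]>h(\tau,y).
\]
Given $\tilde v=\tau$, the mean of $h(\tau,\tilde y)$ is $\E P(\tau+\tilde\varepsilon)$. More noise thus strictly raises $B(\tau)$ at every $\tau$, and hence raises $c_0$.\qed

\end{document}
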